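\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On Wilson bases of arbitrary integer redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
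\maketitle

\begin{abstract}
The Wilson bases of Daubechies, Jaffard and Journ\'e come from tight Gabor frames of redundancy $2$. Their multivariate versions, due to Bownik, Jakobsen, Lemvig and Okoudjou, come from frames of redundancy $2^k$. We construct orthonormal Wilson bases from tight Gabor frames of every integer redundancy $N$. On the line the bases are explicit and bimodular and admit Schwartz windows; the case $N=3$ solves a problem of Gr\"ochenig. In $L^2(\R^d)$ we replace separability of the window by a support condition, which we show to be sharp, and we obtain Schwartz windows for $N=2^{d+1}-1$ and for all $N>d2^d$. Conversely, a rule that forms orthonormal bases from finite sums of time-frequency shifts, and that works for all smooth tight windows with real Fourier transform supported in a given band, can exist only if the redundancy is an integer.
\end{abstract}

\section{Introduction}

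Time-frequency analysis seeks to expand functions in $L^2(\R^d)$ in building blocks that are concentrated both in time and in frequency. The simplest blocks are obtained from a window $g$ by the operators
\[
T_\lambda f(x)=f(x-\lambda),\qquad M_\gamma f(x)=e^{2\pi i\ip{x}{\gamma}}f(x).
\]
For a full-rank lattice $\Gamma\subset\R^d$ we consider the Gabor system
\[
\cG(g,\Gamma)=\{T_nM_\gamma g\}_{n\in\Z^d,\,\gamma\in\Gamma},
\]
whose \emph{redundancy} is $\rho=1/\operatorname{vol}(\R^d/\Gamma)$. A dilation brings the Gabor system on any product of two lattices to this form. The system is a \emph{frame} with bounds $a,b>0$ if $a\|f\|^2\le\sum_{n,\gamma}|\ip{f}{T_nM_\gamma g}|^2\le b\|f\|^2$ for all $f$, and a \emph{tight} frame if one can take $a=b$.

By the Balian--Low theorem, a Gabor system with a Schwartz window is never an orthonormal basis. Daubechies, Jaffard and Journ\'e found that this obstruction disappears when the elements of a redundant system are combined in pairs. We write $\hat g(\omega)=\int g(x)e^{-2\pi i\ip{x}{\omega}}\,dx$.

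\begin{theorem}[\cite{DJJ}]
Let $g\in L^2(\R)$ have norm one and a real-valued Fourier transform. Then $\cG(g,\frac12\Z)$ is a tight frame if and only if
\[
\{T_{2n}g\}_{n\in\Z}\cup\bigl\{\tfrac1{\sqrt2}T_n\bigl(M_{m/2}+(-1)^{m+n}M_{-m/2}\bigr)g\bigr\}_{n\in\Z,\,m\ge1}
\]
is an orthonormal basis for $L^2(\R)$.
\end{theorem}

Kutyniok and Strohmer \cite{KS} extended this to all planar lattices of redundancy $2$. Bownik, Jakobsen, Lemvig and Okoudjou \cite[Theorem 4.5]{BJLO} treated certain Gabor systems $\cG$ in $L^2(\R^d)$ of redundancy $N=2^k$, $k\le d$. For windows with real Fourier transform that factor over prescribed blocks of variables, they constructed a Wilson system $\cW$ with the following properties.
\begin{enumerate}[(W1)]
\item $\cG$ is a Bessel sequence with bound $b$ if and only if $\cW$ is a Bessel sequence with bound $b/N$. In that case the frame operators satisfy $S_{\cG}=NS_{\cW}$.
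\item $\cG$ is a frame with bounds $a,b$ if and only if $\cW$ is a Riesz basis with bounds $a/N,b/N$.
\item $\cG$ is a tight frame with bound $N$ if and only if $\cW$ is an orthonormal basis.
\end{enumerate}
They left open whether any other redundancy can occur. The question goes back to Gr\"ochenig \cite[p.~168]{Gr}, who asked for a Wilson basis built from a tight frame $\cG(g,\frac13\Z)$. Wojdy{\l}{\l}o \cite{Wo} obtained redundant tight Wilson frames in this case. Bhimani and Okoudjou \cite{BO} constructed two-term Parseval frames for all redundancies greater than $2$. They proved that for integers $N\ge3$ these cannot be orthonormal bases with band-limited windows, and they suggested that sums of $N$ terms are needed. The following example shows that sums of three terms do solve Gr\"ochenig's problem.

\begin{example}\label{ex:three}
Let $\hat g$ be real-valued and supported in $[-\frac13,\frac13]$, with $\|g\|=1$. Then $\cG(g,\frac13\Z)$ is a tight frame if and only if
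\[
\Bigl\{\tfrac1{\sqrt3}\,T_n\bigl(M_k+i(-1)^kM_{-k+1/3}-(-1)^kM_{-k+2/3}\bigr)g\Bigr\}_{n,k\in\Z}
\]
is an orthonormal basis for $L^2(\R)$. There are Schwartz functions with these properties.
\end{example}

More generally, let $\Gamma$ contain $\Z^d$ with index $N$, so that $\rho=N$. The Wilson systems of this paper have the form
\begin{equation}\label{eq:form}
\cW(g)=\{T_n\psi_k\}_{n\in\Z^d,\,k\in K},\qquad
\psi_k=\frac1{\sqrt N}\sum_{\gamma\in P_k}u_\gamma M_\gamma g,
\end{equation}
where $\{P_k\}_{k\in K}$ is a partition of $\Gamma$ into sets of $N$ elements and $|u_\gamma|=1$. Neither $P_k$ nor $u_\gamma$ depends on $g$, and every element of the Gabor system is used exactly once. We establish (W1)--(W3) for every $N$ and every $d$, first by an explicit formula on the line and its tensor products. We then do so for every lattice $\Gamma\supset\Z^d$ and every window whose Fourier transform is real and vanishes outside a cube of side $\frac12$. Here no separability is required.

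The last point matters for localization. De Dios Pont, Liehr and Taylor \cite{DLT} proved that no Schwartz window generates a Gabor frame on a lattice containing $\Z^{2m}$ with index at most $m$; see \cite{CP} for a classification of all lattices. For $k<d$, the frames in \cite[Theorem 4.5]{BJLO} have a tensor factor of redundancy $1$, or one of redundancy $2$ in dimension at least $2$. So, contrary to what is suggested there, that theorem admits Schwartz windows only for $N=2^d$ and product windows. We obtain Schwartz windows for all $N>d2^d$.

We also determine the limits of such constructions, allowing arbitrary finite linear combinations in place of \eqref{eq:form}. The redundancy has to be an integer. The side length $\frac12$ cannot be increased. On the line, for odd $N\ge3$, the largest admissible length of the support of $\hat g$ is exactly $(N+1)/(2N)$. The support condition can be dropped altogether only if $N\le2$.

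Section~\ref{sec:criterion} reduces (W1)--(W3) to a system of operator equations. Section~\ref{sec:line} solves these equations on the line and proves Theorem~\ref{th:line}, which contains Example~\ref{ex:three} and serves as a model case. Our main result, Theorem~\ref{th:main}, is proved in Section~\ref{sec:higher}. The converse results, Theorems~\ref{th:necessary} and~\ref{th:allreal}, are in Section~\ref{sec:converse}.

\section{Wilson systems and anticommuting unitaries}\label{sec:criterion}

For measurable $\Omega\subset\R^d$, let $\cR(\Omega)$ be the set of $g\in L^2(\R^d)$ such that $\hat g$ is real-valued and vanishes outside $\Omega$. We call $g$ \emph{normalized tight} if $\cG(g,\Gamma)$ is a tight frame with bound $\rho$. As in \cite{BJLO}, we rely on the fiberization of shift-invariant systems.

\begin{theorem}[{\cite[Theorems 2.3 and 2.5]{Bo}, \cite{RS}}]\label{th:fiber}
Let $\{\phi_k\}$ be a countable family in $L^2(\R^d)$ with $\sum_k|\hat\phi_k|^2<\infty$ a.e. Then $\{T_n\phi_k\}_{n\in\Z^d,k}$ is a Bessel sequence, a frame or a Riesz basis with given bounds if and only if, for a.e.\ $\omega$, the fibers $(\hat\phi_k(\omega+l))_{l\in\Z^d}$ have the same property in $\ell^2(\Z^d)$, with the same bounds. The frame operator acts on the fibers as the dual Gramian
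\[
\Bigl(\sum_k\hat\phi_k(\omega+l)\overline{\hat\phi_k(\omega+l')}\Bigr)_{l,l'\in\Z^d}.
\]
\end{theorem}

A first consequence is the familiar painless construction of tight frames \cite{DGM}.

\begin{lemma}\label{le:painless}
Suppose that $(\Omega-\Omega)\cap\Z^d=\{0\}$.
\begin{enumerate}[(i)]
\item A window $g\in\cR(\Omega)$ is normalized tight if and only if $\sum_{\gamma\in\Gamma}\hat g(\omega-\gamma)^2=\rho$ a.e.
\item If $\Omega$ is open, $\Omega+\Gamma=\R^d$ and $E\subset\Omega$ is compact, then there is a normalized tight $g$ with $0\le\hat g\in C_c^\infty(\Omega)$ and $\hat g>0$ on $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual Gramian is diagonal, which gives (i). Since $\R^d/\Gamma$ is compact, there is $0\le\phi\in C_c^\infty(\Omega)$, positive on $E$, such that $m=\sum_\gamma\phi(\cdot-\gamma)^2$ has no zeros. Take $\hat g=\phi\sqrt{\rho/m}$.
\end{proof}

We call an operator $V$ \emph{skew} if $V^*=-V$. A unitary is skew if and only if its square is $-I$. For unitaries $U,U'$, the operator $U^*U'$ is skew if and only if $U'U^*$ is. We shall often use that, for unitaries $V$ and $\tau$,
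\begin{equation}\label{eq:invert}
\text{if $V$ and one of $V\tau$, $\tau V$ are skew, then } V\tau V^*=\tau^*.
\end{equation}
Indeed, the hypothesis gives $V\tau V=-\tau^*$. Let $\delta_k$ denote the standard basis vectors of an $\ell^2$-space, and define $\tau_l\delta_m=\delta_{m+l}$ on $\ell^2(\Z^d)$. A unitary is \emph{monomial} if it maps each standard basis vector to a multiple of a standard basis vector.

\begin{proposition}\label{pr:criterion}
Let $\Gamma\supset\Z^d$ have index $N$, and let $U_\gamma\colon\ell^2(\Z^d)\to\ell^2(K)$, $\gamma\in\Gamma$, be monomial unitaries such that
\begin{enumerate}[(a)]
\item $U_{\gamma+l}=U_\gamma\tau_l$ for all $\gamma\in\Gamma$ and $l\in\Z^d$;
\item $U_\gamma^*U_{\gamma'}$ is skew whenever $\gamma-\gamma'\in(\Omega-\Omega)\setminus\Z^d$.
\end{enumerate}
Then the functions $\psi_k=N^{-1/2}\sum_{\gamma\in\Gamma}\ip{U_\gamma\delta_0}{\delta_k}M_\gamma g$ generate a system of the form \eqref{eq:form}, and \textup{(W1)--(W3)} hold for every $g\in\cR(\Omega)$.
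\end{proposition}

The relations (b) are of Hurwitz--Radon type. Such relations play the same role in the theory of orthogonal designs \cite{TJC}.

\begin{proof}
By (a), the set $P_k=\{\gamma:\ip{U_\gamma\delta_0}{\delta_k}\ne0\}$ has exactly one point in each coset of $\Z^d$, and these sets partition $\Gamma$.

Put $s_\gamma=\hat g(\omega-\gamma)$. For a.e.\ $\omega$ this is a real sequence in $\ell^2(\Gamma)$; fix such an $\omega$. By (a), the matrix $X=(\sqrt N\,\hat\psi_k(\omega+l))_{k,l}$ is given by
\[
X=\sum_{\gamma\in\Gamma}s_\gamma U_\gamma .
\]
As $\gamma$ runs through a coset of $\Z^d$, the vectors $U_\gamma\delta_l$ are multiples of distinct basis vectors, and so are the vectors $U_\gamma^*\delta_k$. Hence the expansions of $X^*X$ and $XX^*$ converge absolutely in each entry. If $s_\gamma s_{\gamma'}\ne0$, then $\gamma-\gamma'\in\Omega-\Omega$. So, by (b), the terms with $\gamma-\gamma'\notin\Z^d$ cancel in pairs in both expansions. This leaves
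\[
X^*X=G:=\sum_{\gamma\in\Gamma}\sum_{l\in\Z^d}s_\gamma s_{\gamma+l}\,\tau_l,
\qquad
XX^*=\frac12\sum_{\gamma\in\Gamma}\sum_{l\in\Z^d}s_\gamma s_{\gamma+l}\,U_\gamma(\tau_l+\tau_{-l})U_\gamma^*,
\]
where the second sum has been symmetrized by $(\gamma,l)\mapsto(\gamma+l,-l)$. The real matrix $G$ is the dual Gramian of $\cG(g,\Gamma)$. Thus the dual Gramian of $\cW(g)$ is $G/N$. Theorem~\ref{th:fiber} gives (W1) and the ``if'' part of (W2).

Suppose now that $aI\le G\le bI$ with $a>0$, and fix $\eta$ with $s_\eta\ne0$. Let $s_\gamma s_{\gamma+l}\ne0$ and $V=U_\eta^*U_\gamma$. If $\gamma-\eta\in\Z^d$, then $V$ is a translation. Otherwise $V$ and $V\tau_l$ are skew, and \eqref{eq:invert} applies. In both cases $V$ commutes with $\tau_l+\tau_{-l}$. We may therefore replace $U_\gamma$ by $U_\eta$ in the formula for $XX^*$, which gives
\[
XX^*=U_\eta GU_\eta^*.
\]
Since $XX^*/N$ is the Gram matrix of the fibers of $\cW(g)$, these fibers form a Riesz basis with bounds $a/N$ and $b/N$. This proves (W2), and (W3) is the case $a=b=N$.
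\end{proof}

\section{Bimodular Wilson systems of redundancy $N$}\label{sec:line}

\begin{theorem}\label{th:line}
Let $N\ge2$. For $g\in L^2(\R)$, let $\cW(g)=\{T_n\psi_k\}_{n,k\in\Z}$, where
\begin{equation}\label{eq:line}
\psi_k=\frac1{\sqrt N}\Bigl(M_k+(-1)^{Nk}\sum_{j=1}^{N-1}i^{\,j}M_{-k+j/N}\Bigr)g .
\end{equation}
Suppose that $\hat g$ is real-valued and, if $N\ge3$, that it vanishes outside an interval of length $2/N$. Then $\cG(g,\frac1N\Z)$ and $\cW(g)$ satisfy \textup{(W1)--(W3)}.
\end{theorem}

If $\hat g$ is supported in $[-1/N,1/N]$, then $\hat\psi_k$ is supported in the two bands $[k-1/N,k+1/N]$ and $[-k,-k+1]$. So the system is bimodular like the classical one, but its two bands have different widths. The quarter turn of phase between neighbouring terms of \eqref{eq:line} is a device known from offset QAM \cite{Sa}.

\begin{example}
Let $\nu\in C^\infty(\R)$ vanish on $(-\infty,0]$ and satisfy $\nu(t)+\nu(1-t)=1$. Put $\hat g(\omega)=\sqrt N\cos\bigl(\frac\pi2\nu(N|\omega|)\bigr)$. Then $g$ is a Schwartz function, and it is normalized tight by Lemma~\ref{le:painless}. Hence $\cW(g)$ is an orthonormal basis. Taking Fourier transforms gives bases with $C_c^\infty$ windows. Metaplectic operators (see \cite[Section 2]{BJLO}) carry the example to every lattice in $\R^2$ of area $1/N$.
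\end{example}

\begin{proof}[Proof of Theorem~\ref{th:line}]
Define $R$ on $\ell^2(\Z)$ by $R\delta_l=(-1)^{Nl}\delta_{-l}$. Then $R^2=I$ and $(R\tau_1)^2=(-1)^NI$. Put
\[
U_0=I,\qquad U_{j/N}=i^{\,j}R\quad(1\le j\le N-1),
\]
and extend this to $\frac1N\Z$ by condition (a) of Proposition~\ref{pr:criterion}. The resulting generators are \eqref{eq:line}.

Let $\Omega$ be an open interval of length $2/N$. Then (b) concerns only neighbouring points of $\frac1N\Z$, and by (a) it suffices to check one period. The operators $U_{j/N}^*U_{(j+1)/N}$ are $iR$ for $j=0$, $iI$ for $0<j<N-1$, and $i^{1-N}R\tau_1$ for $j=N-1$. Each has square $-I$, so (b) holds. If $N=2$, then $U_0^*U_{1/2+l}=iR\tau_l$ is skew for every $l\in\Z$, so (b) holds with $\Omega=\R$.
\end{proof}

\begin{corollary}\label{cor:tensor}
For all $d,N\ge1$ there is a tight Gabor frame for $L^2(\R^d)$ of redundancy $N$ that yields an orthonormal basis of the form \eqref{eq:form}. If $N$ is a product of $d$ integers greater than $1$, the window can be a Schwartz function.
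\end{corollary}

\begin{proof}
Write $N=N_1\cdots N_d$ and take the tensor product of the bases for the lattices $\frac1{N_j}\Z$. If $N_j=1$, use the orthonormal basis $\cG(h,\Z)$ with $\hat h=\mathbf 1_{[0,1]}$.
\end{proof}

\section{Nonseparable Wilson systems in higher dimensions}\label{sec:higher}

We now drop the product structure of both the lattice and the window. Let $Q=(-\frac14,\frac14)^d$.

\begin{theorem}\label{th:main}
Let $\Gamma\subset\R^d$ be any lattice containing $\Z^d$ with index $N$. There are a partition $\{P_k\}$ of $\Gamma$ into sets of $N$ elements and unimodular numbers $u_\gamma$ such that $\cG(g,\Gamma)$ and the system \eqref{eq:form} satisfy \textup{(W1)--(W3)} for every $g\in\cR(Q)$. If $d=1$ and $N\ge3$ is odd, then $Q$ can be replaced by any open interval of length $(N+1)/(2N)$.
\end{theorem}

Every element of such a system is bounded by $\sqrt N|T_ng|$, and its Fourier transform vanishes outside $N$ translates of $Q$. The partition is built inductively, and we make no claim about the distances between these translates.

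\begin{corollary}\label{cor:smooth}
Let $N=2^{d+1}-1$ or $N>d2^d$. Then there is a lattice $\Gamma\supset\Z^d$ of index $N$ with $Q+\Gamma=\R^d$. Consequently, there is a Schwartz window whose Gabor system is a tight frame of redundancy $N$ and whose Wilson system \eqref{eq:form} is an orthonormal basis for $L^2(\R^d)$.
\end{corollary}

For $N=2^{d+1}-1$ the lattice used below is related to the triangulated tori of K\"uhnel and Lassmann \cite{KL}. Coverings of tori by cubes are studied in \cite{BGZ}.

\begin{proof}
For $1\le j\le d$ put $a_j=\lfloor N/2^j\rfloor+1$ and $\eta_j=a_j/N-2^{-j}\in(0,1/N]$. If $N=2^{d+1}-1$, then $\eta_j=2^{-j}/N$. So under either hypothesis $\sum_j\eta_j<2^{-d}$. The index of $\Z^d$ in $\Z^d+\Z a/N$ divides $N$, so the latter lattice lies in some $\Gamma$ of index $N$.

For $1\le k\le d$, the vector $-2^{k-1}a/N$ is congruent modulo $\Z^d$ to the vector $y^k\in\Gamma$ with coordinates
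\[
y^k_j=-2^{k-1}\eta_j+\begin{cases}0,&j<k,\\ 1/2,&j=k,\\ -2^{k-1-j},&j>k.\end{cases}
\]
Its coordinates other than the $k$th are negative, and the sum of all its coordinates is $2^{k-1}(2^{-d}-\sum_j\eta_j)>0$. Let $\theta=\max_ky^k_k<\frac12$.

Every point is congruent modulo $\Z^d$ to some $x$ with nonnegative coordinates. As long as $x_k\ge\theta$ for some $k$, replace $x$ by $x-y^k$. The coordinates stay nonnegative, and their sum drops by at least a fixed amount. So the process ends in $[0,\theta)^d$, which lies in a translate of $Q$. Hence $Q+\Gamma=\R^d$. Now apply Lemma~\ref{le:painless}(ii) and Theorem~\ref{th:main}.
\end{proof}

The heart of Theorem~\ref{th:main} is the following one-dimensional statement.

\begin{proposition}\label{pr:chain}
Let $r\ge1$ and $q=2r+1$. There are a set $Y$ and monomial unitaries $A_j\colon\ell^2(\Z)\to\ell^2(Y)$, $j\in\Z$, such that $A_{j+q}=A_j\tau_1$ for all $j$, and $A_j^*A_k$ is skew whenever $0<|j-k|\le r$.
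\end{proposition}

We obtain these operators from a projective representation of a Coxeter group. Let $W$ be the right-angled Coxeter group with generators $v_j=v_{j+q}$, $j\in\Z$, and relations
\[
v_j^2=1,\qquad v_jv_k=v_kv_j\quad\text{unless } j-k\equiv\pm r\pmod q .
\]
Put $c=v_0v_1\cdots v_{q-1}$. We use the following standard facts \cite{Da}.
\begin{itemize}
\item $W$ acts on its Davis complex, a cube complex whose $1$-skeleton is the Cayley graph.
\item Each \emph{wall} is the fixed set of a unique reflection and separates the complex into two parts. It has a \emph{type} in $\Z/q\Z$, namely the label of the edges it crosses, and $W$ preserves types.
\item Two distinct walls can meet only if their types correspond to distinct commuting generators.
\item An edge path labelled by a reduced word crosses no wall twice.
\item The center of $W$ is trivial, since $W$ is infinite and irreducible.
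\end{itemize}

Define $p_0=1$ and $p_{k+1}=p_kv_k$ for $k\in\Z$. Between two consecutive occurrences of $v_j$ this path has the letter $v_{j+r}$, which does not commute with $v_j$. So its subwords are reduced. Let $\cH_k$ be the wall crossed between $p_k$ and $p_{k+1}$. These walls are distinct, $\cH_k$ has type $k$, and $c\cH_k=\cH_{k+q}$. Moreover,
\begin{equation}\label{eq:between}
\cH_{k+r}\text{ is the only wall of its type that separates $\cH_k$ from $\cH_{k+q}$.}
\end{equation}
Indeed, $\cH_{k+r}$ is disjoint from both and is crossed between them, while any separating wall must be crossed between them.

The walls of type $0$ are pairwise disjoint. They are therefore the edges of a tree $\cT$, whose vertices are the components of their complement, and $W$ acts on $\cT$. The walls $\cH_{kq}$ are the consecutive edges of a line $\ell\subset\cT$, which $c$ shifts by one edge. Put $L=2q+1$.

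\begin{lemma}\label{le:overlap}
If $w\in W$ and the lines $w\ell$ and $\ell$ share $L$ edges, then $w\in\langle c\rangle$.
\end{lemma}

\begin{proof}
After multiplying $w$ on both sides by powers of $c$, we have $w\cH_{kq}=\cH_{\varepsilon kq}$ for $0\le k\le 2q$, with a fixed $\varepsilon=\pm1$. By \eqref{eq:between} and induction on $j$,
\[
w\cH_{jr+kq}=\begin{cases}\cH_{jr+kq},&\varepsilon=1,\\ \cH_{jr-(j+k)q},&\varepsilon=-1,\end{cases}
\qquad j,k\ge0,\quad j+k\le2q .
\]
If $\varepsilon=-1$, the choices $(j,k)=(q,0)$ and $(0,r)$ give two different images of $\cH_{rq}$. Hence $\varepsilon=1$.

Every $n$ with $rq\le n<(r+1)q$ equals $jr+kq$ for some $0\le j<q$ and $0\le k\le r$. So $w$ preserves these $q$ walls $\cH_n$ and commutes with their reflections. These reflections are the conjugates by $c^r$ of $v_0$, $v_0v_1v_0$, $v_0v_1v_2v_1v_0,\dots$, and they generate $W$. Thus $w$ is central, and $w=1$.
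\end{proof}

The next proof enlarges a subgroup one generator at a time. Similar step-by-step arguments are used to construct highly transitive actions; see \cite{FMS}.

\begin{lemma}\label{le:free}
There is a free subgroup $H\subset W$ such that $\langle c\rangle$ acts simply transitively on $W/H$.
\end{lemma}

\begin{proof}
In this proof a \emph{line} means a translate $w\ell$. By Lemma~\ref{le:overlap}, the stabilizer of $\ell$ is $\langle c\rangle$, and distinct lines share fewer than $L$ edges. In particular the lines inherit from $\ell$ an orientation that $W$ preserves. Call a subgroup \emph{good} if it is finitely generated, acts freely on $\cT$ (without fixed vertices or inverted edges), and has no nontrivial element that preserves a line. The trivial group is good.

We claim that if $H$ is good and the lines $\ell_1,\ell_2$ lie in different $H$-orbits, then they lie in one orbit of some good $H'\supset H$. Since there are countably many lines, the claim gives an increasing chain of good subgroups whose union $H$ is simply transitive on the lines. This means that $W=H\langle c\rangle$ and $H\cap\langle c\rangle=\{1\}$. The union acts freely on $\cT$ and is therefore free \cite{Se}. So the claim implies the lemma.

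\emph{Tracks.} The quotient $H\backslash\cT$ consists of a finite connected graph $Z$ with trees attached. Each $H$-orbit of lines projects to a two-sided path without backtracking, its \emph{track}. A given path of $L$ edges is traversed at most once by all tracks together, counting both directions. Otherwise, lifting would give two distinct lines with $L$ common edges, or a nontrivial element of $H$ that preserves a line. It follows that each half of a track leaves $Z$ and runs to infinity in an attached tree, and that different halves are eventually disjoint. After enlarging $Z$, we may assume that outside $Z$ the tracks of $\ell_1$ and $\ell_2$ consist of four rays in four different components of the complement of $Z$. Counting from $Z$, let $e_1$ be the $L$th edge of the forward ray of $\ell_1$, and let $e_2$ be the first edge of the backward ray of $\ell_2$.

\emph{The new generator.} Lift a maximal tree of $H\backslash\cT$ and add half-edges to obtain a fundamental domain $\Phi$ for $H$. Its complement is a finite disjoint union of half-trees, which are paired by free generators of $H$. Replacing $\ell_1,\ell_2$ by $H$-translates, we may regard $e_j$ as an edge of $\ell_j$ in $\Phi$. Choose $h\in W$ with $h\ell_1=\ell_2$ and $he_1=e_2$. Let $C_j$ be the half-tree beyond the midpoint of $e_j$, on the side away from $Z$. Then $C_1$ and $C_2$ are disjoint subsets of $\Phi$, and $h$ maps the complement of $C_1$ onto $C_2$, up to the boundary point.

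By the ping-pong lemma, $H'=\langle H,h\rangle$ acts freely on $\cT$ with fundamental domain $\Phi\setminus(C_1\cup C_2)$. So $H'\backslash\cT$ arises from $H\backslash\cT$ by deleting $C_1$ and $C_2$ and gluing the two midpoints. It consists of $Z$, a new arc of $L$ edges that follows $\ell_1$, and attached trees.

\emph{$H'$ is good.} Suppose that a nontrivial element of $H'$ preserves a line. That line projects to a periodic path without backtracking, which must stay in the union of $Z$ and the new arc. If the path avoids the arc, then the element is conjugate to an element of $H$, which is impossible because $H$ is good. Otherwise the path traverses the whole arc. The line then shares $L$ edges with an $H'$-translate of $\ell_1$, and so equals it. But the projection of $\ell_1$ is not periodic, since its backward half is unchanged and runs to infinity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:chain}]
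Choose $q$ pairwise anticommuting self-adjoint unitary matrices $\epsilon_j=\epsilon_{j+q}$ of some size $n$. The products $\kappa_j=\epsilon_j\epsilon_{j+1}$ have square $-1$, and any two of them commute or anticommute. Hence $v_j\mapsto[\kappa_j]$ defines a homomorphism $\varphi\colon W\to PU(n)$, and
\[
\widetilde W=\{(w,u)\in W\times U(n):[u]=\varphi(w)\}
\]
is a central extension of $W$ by the circle group $\T$.

Let $H$ be as in Lemma~\ref{le:free} and put $Y=W/H$. Since $H$ is free, its preimage in $\widetilde W$ splits as $\T\times H$. Induce the character $(z,h)\mapsto z$ of this preimage to $\widetilde W$. We obtain a representation $\pi$ on $\ell^2(Y)$ by monomial unitaries, in which $\pi(w,u)$ permutes the coordinates as $w$ does, and $\pi(1,z)=zI$.

Put $V_j=\pi(v_j,\kappa_j)$. If $0<k-j\le r$, then $v_j,\dots,v_{k-1}$ commute, and $\kappa_j\cdots\kappa_{k-1}=\epsilon_j\epsilon_k$ has square $-1$. Therefore $V_j\cdots V_{k-1}$ is skew. The operator $C=V_0\cdots V_{q-1}$ permutes the coordinates as $c$ does, that is, in a single infinite cycle. So $J\delta_l=C^{-l}\delta_H$ defines a monomial unitary $J\colon\ell^2(\Z)\to\ell^2(Y)$ with $J\tau_1=C^{-1}J$.

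Define $\Pi_0=I$ and $\Pi_{j+1}=\Pi_jV_j$ for $j\in\Z$, so that $\Pi_{j+q}=C\Pi_j$. Let $A_j=\Pi_j^*J$. Then $A_{j+q}=A_j\tau_1$, and $A_jA_k^*=V_j\cdots V_{k-1}$ is skew for $0<k-j\le r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We verify the hypotheses of Proposition~\ref{pr:criterion}. For the last assertion of the theorem, take $q=N$ and $U_{j/N}=A_j$. If $\Omega$ is an open interval of length $(r+1)/N$, then $j/N\in\Omega-\Omega$ means $|j|\le r$, as required.

In general, take $r=N^2$. Let $\lambda\colon\Gamma\to\{0,\dots,N-1\}$ number the cosets of $\Z^d$. Since $N\Gamma\subset\Z^d$, the function
\[
f(\gamma)=2N^2\gamma_1+\lfloor\gamma_1\rfloor+\lambda(\gamma)
\]
takes integer values, and $f(\gamma+l)=f(\gamma)+ql_1$ for $l\in\Z^d$. Let $\gamma-\gamma'\in(Q-Q)\setminus\Z^d$. Then $|\gamma_1-\gamma_1'|\le(N-1)/(2N)$, so
\[
|f(\gamma)-f(\gamma')|\le(N^2-N)+1+(N-1)=r .
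\]
Also $f(\gamma)\ne f(\gamma')$. If $\gamma_1=\gamma_1'$, this holds because $\lambda(\gamma)\ne\lambda(\gamma')$. Otherwise the first terms differ by at least $2N$ and the remaining terms by at most $N$.

On $\ell^2(\Z)$ let $R\delta_l=\delta_{-l}$, and put $E_{2m}=\tau_m$ and $E_{2m+1}=R\tau_m$. Then $E_{t+2}=E_t\tau_1$, and $E_t^*E_{t'}$ is self-adjoint for $|t-t'|\le1$. Define
\[
U_\gamma=A_{f(\gamma)}\otimes E_{\lfloor2\gamma_2\rfloor}\otimes\dots\otimes E_{\lfloor2\gamma_d\rfloor}.
\]
These monomial unitaries satisfy (a). For $\gamma,\gamma'$ as above, the first tensor factor of $U_\gamma^*U_{\gamma'}$ is skew and the others are self-adjoint. This gives (b).
\end{proof}

\section{The admissible redundancies}\label{sec:converse}

To show that the hypotheses above are needed, we allow a much wider class of constructions than \eqref{eq:form}. In this section $\Gamma$ is an arbitrary full-rank lattice.

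\begin{definition}
A \emph{Wilson scheme} is a countable family $\{a_k\}_{k\in K}$ of finitely supported complex functions on $\Z^d\times\Gamma$. It assigns to a window $g$ the system
\[
w_k(g)=\sum_{n,\gamma}a_k(n,\gamma)T_nM_\gamma g,\qquad k\in K .
\]
The scheme is \emph{admissible} for an open set $\Omega$ if $\{w_k(g)\}$ is an orthonormal basis for every normalized tight $g$ with real-valued $\hat g\in C_c^\infty(\Omega)$.
\end{definition}

No shift-invariance is assumed, and the number of terms in $w_k(g)$ need not be bounded.

\begin{theorem}\label{th:necessary}
Let $\Omega$ be a bounded open set with $\Omega+\Gamma=\R^d$ and $(\Omega-\Omega)\cap\Z^d=\{0\}$. Suppose that some Wilson scheme is admissible for $\Omega$. Then the following hold.
\begin{enumerate}[(i)]
\item $\Z^d\subset\Gamma$. In particular, the redundancy is an integer $N$.
\item If $N$ is odd, the points of $\Sigma=\Gamma\cap(\Omega-\Omega)$ are pairwise incongruent modulo $\Z^d$.
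\item If $d=1$ and $\Omega$ is an interval, then $|\Omega|\le(\lfloor N/2\rfloor+1)/N$.
\end{enumerate}
\end{theorem}

Together with the preceding sections, this gives the following sharp statements.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}[(i)]
\item Let $d=1$ and $\Gamma=\beta\Z$ with $0<\beta<1$. There is a scheme admissible for some interval longer than $\beta$ if and only if $1/\beta$ is an integer. If $N=1/\beta$ is odd, there is a scheme admissible for an interval $\Omega$ if and only if $|\Omega|\le(N+1)/(2N)$.
\item If $Q+\Gamma=\R^d$, there is a scheme admissible for $Q$ if and only if $\Z^d\subset\Gamma$. Theorem~\ref{th:main} fails for every cube of side greater than $\frac12$.
\item The least odd redundancy for which some scheme is admissible for some set $\Omega=-\Omega$ as in Theorem~\ref{th:necessary} is $2^{d+1}-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
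Admissibility passes to open subsets. So (i) and the first part of (ii) follow from Theorems~\ref{th:line}, \ref{th:main} and~\ref{th:necessary}. For a larger cube, apply Theorem~\ref{th:necessary}(ii) to $\Gamma=\frac1n\Z^d$ with $n$ large and odd.

For (iii), the value $2^{d+1}-1$ occurs by Corollary~\ref{cor:smooth}. The lower bound follows from Minkowski's parity argument. Given $\gamma\in\Gamma\setminus2\Gamma$, choose $\gamma'\in\Gamma$ with $\gamma/2-\gamma'\in\Omega$. Then $\pm(\gamma-2\gamma')$ are two points of $\Sigma$ in the coset $\gamma+2\Gamma$. Hence $N\ge|\Sigma|\ge2(2^d-1)+1$.
\end{proof}

For a finitely supported sequence $x=(x_k)_{k\in K}$, let $\Psi_gx$ denote the Fourier transform of $\sum_kx_kw_k(g)$. Then
\begin{equation}\label{eq:Psi}
\Psi_gx=\sum_{\gamma\in\Gamma}p_\gamma\,\hat g(\cdot-\gamma),
\end{equation}
where the $p_\gamma$ are $\Z^d$-periodic trigonometric polynomials. They depend on $x$ but not on $g$, and only finitely many are nonzero. Given a bounded fundamental domain $D$ of $\Gamma$, we put
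\begin{equation}\label{eq:B}
\hat g_\gamma=\sqrt\rho\,\mathbf 1_{D+\gamma},\qquad B_\gamma=\Psi_{g_\gamma}.
\end{equation}
If $\Z^d\subset\Gamma$, then \eqref{eq:Psi} shows that $B_{\gamma+l}=T_lB_\gamma$ for $l\in\Z^d$.

\begin{proof}[Proof of Theorem~\ref{th:necessary}]
The set $\Sigma$ generates $\Gamma$. Indeed, if $\Gamma'$ is the subgroup it generates, the open sets $\Omega+\gamma+\Gamma'$, $\gamma\in\Gamma/\Gamma'$, partition the connected space $\R^d$.

Fix $x$ and put
\[
F_{\gamma,\gamma'}(\omega)=\re\sum_{\eta\in\Gamma}p_{\eta-\gamma}(\omega+\eta)\,\overline{p_{\eta-\gamma'}(\omega+\eta)},\qquad F=F_{0,0}\ge0 .
\]
These are $\Z^d$-periodic trigonometric polynomials, symmetric in $\gamma,\gamma'$, and $F_{\gamma+\eta,\gamma'+\eta}=F_{\gamma,\gamma'}(\cdot+\eta)$ for $\eta\in\Gamma$. If $\hat g,\hat h$ are real, bounded and compactly supported, then for any fundamental domain $D$ of $\Gamma$,
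\begin{equation}\label{eq:quadratic}
\re\ip{\Psi_gx}{\Psi_hx}=\int_D\sum_{\gamma,\gamma'\in\Gamma}\hat g(\omega+\gamma)\hat h(\omega+\gamma')F_{\gamma,\gamma'}(\omega)\,d\omega .
\end{equation}

\emph{Step 1: rotating the window.} Let $\sigma\in\Sigma\setminus\{0\}$. Choose a small ball $E$, with disjoint $\Gamma$-translates, such that $\overline E$ and $\overline E+\sigma$ lie in $\Omega$. Take $g$ from Lemma~\ref{le:painless}(ii) with $\hat g>0$ on $E$, and write
\[
(\hat g(\omega),\hat g(\omega+\sigma))=A(\omega)(\cos t_0(\omega),\sin t_0(\omega)),\qquad A(\omega)>0,\quad\omega\in E .
\]
For real $\theta\in C_c^\infty(E)$, rotate this pair by the angle $\theta(\omega)$ and leave all other values of $\hat g$ unchanged. The new window is again normalized tight, with real Fourier transform in $C_c^\infty(\Omega)$. So the rotation does not change $\|\Psi_gx\|^2=\|x\|^2$.

Use \eqref{eq:quadratic} with $h=g$ and $D\supset E$, and let $\theta$ tend boundedly to $t\mathbf 1_{E'}$ for an arbitrary ball $E'\subset E$. We find that at each $\omega\in E$ the integrand is independent of the angle of rotation $t$. As a trigonometric polynomial in $t$, its part of degree two is
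\[
A^2\Bigl(\tfrac12(F_{0,0}-F_{\sigma,\sigma})\cos2(t+t_0)+F_{0,\sigma}\sin2(t+t_0)\Bigr).
\]
Hence $F_{0,\sigma}=0$ and $F(\cdot+\sigma)=F$ on $E$, and by analyticity on $\R^d$. Since $\Sigma$ generates $\Gamma$, the function $F$ is $\Gamma$-periodic, and
\begin{equation}\label{eq:F}
F_{\gamma,\gamma}=F\quad(\gamma\in\Gamma),\qquad F_{\gamma,\gamma'}=0\quad(\gamma-\gamma'\in\Sigma\setminus\{0\}).
\end{equation}
For $g,h\in\cR(\Omega)$ with bounded Fourier transforms, \eqref{eq:quadratic} becomes
\begin{equation}\label{eq:diagonal}
\re\ip{\Psi_gx}{\Psi_hx}=\int_DF(\omega)\sum_{\gamma\in\Gamma}\hat g(\omega+\gamma)\hat h(\omega+\gamma)\,d\omega .
\end{equation}
In particular, $\rho\int_DF=\|x\|^2$.

\emph{Step 2: proof of (i).} From now on, $D$ is a fundamental domain whose closure lies in $\Omega$, and $g$ is a window from Lemma~\ref{le:painless}(ii) with $\hat g\ge\delta>0$ on $D$. Then $\Psi_g$ extends to a unitary operator from $\ell^2(K)$ onto $L^2(\R^d)$. Let $\phi$ be real, continuous and $\Gamma$-periodic. Applying \eqref{eq:Psi} and \eqref{eq:diagonal} to the window with Fourier transform $\phi\hat g$ gives
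\[
\int_{\R^d}\phi^2|\Psi_gx|^2=\rho\int_D\phi^2F .
\]
Since $F$ is periodic under both $\Gamma$ and $\Z^d$, the right side is unchanged when $\phi$ is replaced by $\phi(\cdot+l)$ with $l\in\Z^d$. The functions $\Psi_gx$ are dense in $L^2(\R^d)$, so $\phi^2=\phi(\cdot+l)^2$ for every such $\phi$. This forces $l\in\Gamma$.

\emph{Step 3: the operators $B_\gamma$ are unitary.} By \eqref{eq:quadratic} and \eqref{eq:F}, each $B_\gamma$ extends to an isometry, and $B_\gamma^*B_{\gamma'}$ is skew for $\gamma-\gamma'\in\Sigma\setminus\{0\}$. By \eqref{eq:diagonal} and continuity,
\[
\re\ip{\Psi_gx}{B_0x}\ge\delta\rho^{-1/2}\|x\|^2\qquad\text{for all }x\in\ell^2(K).
\]
As $\Psi_g$ is onto, no nonzero vector is orthogonal to the range of $B_0$. So $B_0$ is unitary. If $B_\gamma$ is unitary and $\gamma'-\gamma\in\Sigma\setminus\{0\}$, then $B_\gamma^*B_{\gamma'}$ is a skew isometry and hence unitary. Thus every $B_\gamma$ is unitary.

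\emph{Step 4: proof of (ii) and (iii).} Put $V(\gamma,\sigma)=B_{\gamma+\sigma}B_\gamma^*$. Suppose that $\sigma$ and $\sigma+l$ lie in $\Sigma$, where $l\in\Z^d\setminus\{0\}$. Both points are nonzero, because $\Sigma\cap\Z^d=\{0\}$. So $V(\gamma,\sigma)$ and $T_lV(\gamma,\sigma)$ are skew, and \eqref{eq:invert} gives
\begin{equation}\label{eq:flip}
V(\gamma,\sigma)\,T_l\,V(\gamma,\sigma)^*=T_{-l}\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
The product $V((N-1)\sigma,\sigma)\cdots V(0,\sigma)=B_{N\sigma}B_0^*=T_{N\sigma}$ commutes with $T_l$. For odd $N$ this contradicts \eqref{eq:flip}, which proves (ii).

Finally, let $\Omega$ be an interval longer than $(\lfloor N/2\rfloor+1)/N$. Then $j/N\in\Sigma$ for $|j|\le\lfloor N/2\rfloor+1$. For odd $N$ this contradicts (ii). For even $N$, \eqref{eq:flip} holds with $l=-1$, both for $\sigma=\frac12$ and for $\sigma=\frac12+\frac1N$. Hence $V(\gamma+\frac12,\frac1N)=V(\gamma,\frac12+\frac1N)V(\gamma,\frac12)^*$ commutes with $T_1$ for every $\gamma$. So does $V(0,\frac12)$, being a product of such operators. This contradicts \eqref{eq:flip}.
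\end{proof}

In \cite{DJJ} and in \cite[Theorem 3.1]{BJLO}, the only hypothesis on the window is that $\hat g$ be real. This feature is special to redundancy at most $2$.

\begin{theorem}\label{th:allreal}
Let $\Gamma\supset\Z^d$ have index $N$. There is a Wilson scheme that gives an orthonormal basis for every normalized tight $g\in\cR(\R^d)$ if and only if $N\le2$.
\end{theorem}

\begin{proof}
For $N\le2$, apply Proposition~\ref{pr:criterion} with $U_0=I$. If $N=2$, fix $\gamma_0\in\Gamma\setminus\Z^d$ and put $U_{\gamma_0}\delta_l=i\delta_{-l}$.

Conversely, suppose that such a scheme exists. By Lemma~\ref{le:painless}(i), the windows $g_\gamma$ in \eqref{eq:B} are normalized tight, and so is $(g_\gamma+g_{\gamma'})/\sqrt2$ whenever $\gamma-\gamma'\notin\Z^d$. Hence the $B_\gamma$ are unitary, and $B_{\gamma'}B_\gamma^*$ is skew for all such pairs. The same applies to the pair $\gamma,\gamma'+l$. So, by \eqref{eq:invert}, $B_{\gamma'}B_\gamma^*$ conjugates every $T_l$, $l\in\Z^d$, to $T_{-l}$. If $\gamma,\gamma',\gamma''$ were pairwise incongruent, then $B_{\gamma''}B_\gamma^*=(B_{\gamma''}B_{\gamma'}^*)(B_{\gamma'}B_\gamma^*)$ would both invert $T_l$ and commute with it. Therefore $N\le2$.
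\end{proof}

\begin{remark}
Theorem~\ref{th:necessary}(i) concerns one scheme and a class of windows. The analogous statement for a single $L^2$ window is false, even with one term in each basis function. Tao \cite{Ta} found six-element sets $S,\Lambda\subset(\Z/3\Z)^5$ such that the characters indexed by $\Lambda$ form an orthogonal basis of $\ell^2(S)$. Let $\xi\ne0$ be a difference of two elements of $\Lambda$. By orthogonality, $\ip{\xi}{s}$ takes each value modulo $3$ exactly twice on $S$. So $S$ lifts to a complete set of residues $\tilde S\subset\Z^5$ for the lattice
\[
\Gamma_0=\{y\in\Z^5:\ip{\xi}{y}\equiv0\ (\mathrm{mod}\ 3),\ y_1\equiv0\ (\mathrm{mod}\ 2)\}.
\]
Put $\Gamma=\frac13\Gamma_0$ and $E=\frac13(\tilde S+[0,1)^5)$, and let $\hat g=|E|^{-1/2}\mathbf 1_E$. By Lemma~\ref{le:painless}, $\cG(g,\Gamma)$ is a tight frame of redundancy $81/2$. The set $E$ tiles by $\Gamma$ and has spectrum $\Lambda+3\Z^5$. Hence the functions $T_nM_\gamma g$ with $n\in\Lambda+3\Z^5$ and $\gamma\in\Gamma$ form an orthonormal basis.
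\end{remark}

Some questions remain. For even $N\ge4$ and $d=1$, the largest admissible length of $\Omega$ lies between $\frac12$ and $\frac12+\frac1N$, and we have not determined it. We do not know whether Corollary~\ref{cor:smooth} holds for all $N$ between $2^{d+1}-1$ and $d2^d$. Nor do we know whether, for odd $N\ge3$, a Wilson basis can have a window that decays exponentially in both time and frequency, as the windows in \cite{DJJ} do.

\end{document}
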